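# A short proof of the structure and rank theorems for sandwich semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka, Đurđev, East, Honyam, Sangkhanan, Sanwong and Sommanee described the regular part of a sandwich semigroup as a pullback and as an inflation of a monoid. They also identified its idempotent-generated subsemigroup and obtained formulae for the ranks. We prove all five of their main theorems from the definitions, using one observation: a product is determined by its first factor, its last factor and its image in the monoid.

## 1. The theorem

Let $S$ be a partial semigroup, that is, a locally small category in which identities need not exist. We compose from left to right and write $S_{ij}$ for the set of morphisms $i\to j$. An element $x$ is *regular* if $x=xyx$ for some $y$.

Fix a *sandwich-regular* element $a\in S_{ji}$. This means that $a$ and all elements of $aS_{ij}a$ are regular in $S$. Choose $b\in S_{ij}$ with $aba=a$ and $bab=b$. The *sandwich semigroup* $T=S_{ij}^a$ is the set $S_{ij}$ with product $x\star y=xay$. Write $\operatorname{Reg}$ for the set of regular elements of a semigroup, and put
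$$P=\operatorname{Reg}(T),\qquad W=aS_{ij}a,\qquad \phi:P\to W,\quad x\mapsto \bar x=axa .$$
Since $(axa)b(aya)=a(x\star y)a$, the set $W$ is a subsemigroup of $S_{ji}^b$. It is a monoid with identity $\bar b=a$. Let $G$ be its group of units.

We use the following standard terms for a semigroup $Q$.

- $R_x$, $L_x$, $H_x$ are the classes of $x$ under Green's relations $\mathscr R$, $\mathscr L$, $\mathscr H$.
- $\mathbb E(Q)$ is the subsemigroup generated by the idempotents.
- $\operatorname{rank}Q$ and $\operatorname{idrank}Q$ are the least sizes of a generating set and of a generating set of idempotents. The relative rank $\operatorname{rank}(Q:K)$ is the least size of a set $Z$ such that $K\cup Z$ generates $Q$. Generation always means generation as a semigroup.
- An $r\times l$ *rectangular group* over a group $H$ is a semigroup isomorphic to $I\times H\times\Lambda$, where $|I|=r$, $|\Lambda|=l$ and $(\rho,g,\lambda)(\sigma,h,\mu)=(\rho,gh,\mu)$. It is a *rectangular band* if $H$ is trivial.
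- An element $p$ is a *mid-identity* if $xpy=xy$ for all $x,y\in Q$. A regular semigroup is *MI-dominated* if every idempotent $e$ satisfies $e=pep$ for some mid-identity $p$.

The empty set counts as an ideal, and $\kappa-1=\kappa$ for infinite cardinals $\kappa$.

**Theorem** ([1, Theorems 2.10, 2.14, 2.17, 3.16, 3.17], arXiv numbering). *The set $P$ is a regular subsemigroup of $T$, and $\phi$ is a surjective homomorphism. Moreover:*

**(A) Pullback.** *The sets $T_1=\operatorname{Reg}(S_{ij}a)$ and $T_2=\operatorname{Reg}(aS_{ij})$ are subsemigroups of $S_{ii}$ and $S_{jj}$. They map homomorphically onto $W$ by $g\mapsto ag$ and $h\mapsto ha$. The map $x\mapsto(xa,ax)$ is an isomorphism from $P$ onto*
$$\{(g,h)\in T_1\times T_2: ag=ha\}.$$

**(B) Inflation.** *For $x\in P$, put $\widehat H_x=\phi^{-1}(H_{\bar x})$. Let $r_x$ and $l_x$ be the numbers of $\mathscr R$- and $\mathscr L$-classes of $P$ that meet $\widehat H_x$. Then $\phi$ maps $H_x$ bijectively onto $H_{\bar x}$, and $H_x$ is a group if and only if $H_{\bar x}$ is. In that case the groups are isomorphic, $\widehat H_x$ is an $r_x\times l_x$ rectangular group over $H_x$, and its idempotents form an $r_x\times l_x$ rectangular band.*

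**(C) Products of idempotents.** $\mathbb E(T)=\mathbb E(P)=\phi^{-1}(\mathbb E(W))$.

**(D) Rank of $P$.** *Put $r=r_b$ and $l=l_b$. If $W\setminus G$ is an ideal of $W$, then*
$$\operatorname{rank}P\ \ge\ \operatorname{rank}(W:G)+\max(r,l,\operatorname{rank}G),$$
*with equality if $P$ is MI-dominated.*

**(E) Ranks of $\mathbb E(P)$.** *With the same $r$ and $l$,*
$$\operatorname{rank}\mathbb E(P)\ge\operatorname{rank}\mathbb E(W)+\max(r,l)-1,$$
$$\operatorname{idrank}\mathbb E(P)\ge\operatorname{idrank}\mathbb E(W)+\max(r,l)-1,$$
*with equality in both if $P$ is MI-dominated.*

In (B), Green's relations may be computed in $P$ and $W$ or, as in [1], in $S_{ij}^a$ and $S_{ji}^b$. Section 3 shows that the two readings agree.

### Previous work and what is new

The theorem is due to [1]. The theory is also treated in the thesis [2] and extended in [3], and East [4] proves analogues for principal one-sided ideals. I know of no earlier proof of the full statement that is simpler than the one in [1]. That proof runs as follows.

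- Part (A) uses Green's Lemma.
- Part (B) treats group $\mathscr H$-classes first, passes to the other classes by Green's Lemma, and applies a characterisation of rectangular groups.
- Part (C) rests on a factorisation lemma [1, Lemma 2.16]. This uses (B), a comparison of $\mathscr D$-classes, and Green's Lemma again.
- Parts (D) and (E) also use a strengthening of that lemma, a description of the mid-identities, the form of full subsemigroups of rectangular groups, and Ruškuc's formula [5] for the rank of a rectangular group.

**The contribution here is a simpler proof, which quotes no results.** Everything is deduced from Lemma 2, whose proof is one line. One explicit bijection gives all of (B). One factorisation gives (C), independently of (B). One more gives all three upper bounds in (D) and (E). The argument also removes two hypotheses from the general rank formula [1, Proposition 3.12]; see Proposition 4.

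Lemma 2 says that $\phi$ is a *local isomorphism* in the sense of McAlister [6]. Such maps, and their good behaviour on idempotents and Green's relations, are familiar from the theory of Rees matrix covers and Morita equivalence [6, 7]. Instances of the same substitution occur inside the calculations of [1]. The regularity calculation in Lemma 1 and the elementary counting in Section 4 also follow [1].

## 2. The basic lemma and the pullback

**Lemma 1.** *An element $x\in T$ lies in $P$ if and only if $x=u\star x=x\star v$ for some $u,v\in T$. Consequently $P$ is a regular subsemigroup of $T$ containing $b$, and $\phi$ is a surjective homomorphism.*

*Proof.* A regular element clearly has such $u$ and $v$. Conversely, given $u$ and $v$, choose $y\in S_{ij}$ with $axa=(axa)y(axa)$. Then
$$x=u(axa)v=(uax)\,aya\,(xav)=x\star y\star x .$$

The condition is preserved by products, so $P$ is a subsemigroup. It is regular, because if $x=x\star y\star x$, then $y$ can be replaced by the regular element $y\star x\star y$.

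Since $b\star b=b$, we have $b\in P$ and $b\star x\star b\in P$ for every $x\in T$. The latter element has image $axa$, so $\phi$ is onto. We saw in Section 1 that $\phi$ respects products. ∎

For each $x\in P$, fix $x'\in P$ with $x\star x'\star x=x$. Note that $x\in(x\star P)\cap(P\star x)$.

**Lemma 2.** *For all $u,v\in P$, the map $\phi$ is injective on $(u\star P)\cap(P\star v)$.*

*Proof.* Put $e=u\star u'$ and $f=v'\star v$. Every $x$ in this set satisfies $x=e\star x\star f=e\,\bar x\,f$. ∎

**Proof of (A).** The map $x\mapsto xa$ is a homomorphism $T\to S_{ij}a$, so $Pa$ is a semigroup contained in $T_1$. Conversely, suppose that $xa=(xa)(ya)(xa)$ with $x,y\in T$. Then $z=x\star b$ satisfies $z=(x\star y)\star z=z\star b$. Hence $z\in P$ by Lemma 1, and $xa=za\in Pa$. Thus $T_1=Pa$, and dually $T_2=aP$.

The maps $T_1\to W$ and $T_2\to W$ are surjective homomorphisms, because their composites with the surjective homomorphisms $P\to T_1$ and $P\to T_2$ both equal $\phi$. So $x\mapsto(xa,ax)$ is a homomorphism from $P$ into the pullback.

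*It is injective.* If $x,y\in P$ satisfy $xa=ya$ and $ax=ay$, then $\bar x=\bar y$ and $x=xax'ax=y\star x'\star y$. Lemma 2 gives $x=y$.

*It is surjective.* An element of the pullback has the form $(ua,av)$ with $u,v\in P$ and $\bar u=\bar v$. Put $x=u\star u'\star v$. Then
$$xa=uau'\,\bar v=uau'\,\bar u=ua,\qquad ax=\bar u\,u'av=\bar v\,u'av=a(v\star u'\star v).$$
Since $v\star u'\star v$ has image $\bar u=\bar v$, it equals $v$ by Lemma 2. So $ax=av$. ∎

## 3. Inflation and idempotents

The ambient product of $S$ is no longer needed. **From now on, juxtaposition denotes the sandwich products, and $1$ denotes the identity of $W$.** Lemma 2 now says that two elements of $uP\cap Pv$ with the same image are equal.

**Proof of (C).** Idempotents are regular and $\phi$ is a homomorphism, so $\mathbb E(T)=\mathbb E(P)\subseteq\phi^{-1}(\mathbb E(W))$. For $x\in P$, both $x$ and $x^2$ lie in $xP\cap Px$, so Lemma 2 gives
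$$x\text{ is idempotent}\iff\bar x\text{ is idempotent}.\tag{1}$$
Suppose that $\bar x\in\mathbb E(W)$. By (1) and surjectivity, $\bar x=\bar e_1\cdots\bar e_k$ for some idempotents $e_1,\dots,e_k\in P$. Lemma 2 then gives
$$x=(xx')\,e_1\cdots e_k\,(x'x),$$
which is a product of idempotents. ∎

**Lemma 3.** *Let $u,v\in P$ and $w\in W$, with $\bar u\mathrel{\mathscr R}w\mathrel{\mathscr L}\bar v$. There is exactly one $x\in uP\cap Pv$ with $\bar x=w$, and it satisfies $u\mathrel{\mathscr R}x\mathrel{\mathscr L}v$.*

*Proof.* Choose $t\in P$ with $\bar t=w$, and put $x=uu'tv'v$. Then $\bar x=w$, because $w\in\bar uW\cap W\bar v$. Uniqueness is Lemma 2.

Choose $s\in P$ with $w\bar s=\bar u$. The elements $u$ and $xsu'u$ of $uP\cap Pu$ have the same image, so they are equal. Hence $u\mathrel{\mathscr R}x$. Dually, $x\mathrel{\mathscr L}v$. ∎

**Proof of (B).** Put $H=H_{\bar x}$. Let $I$ and $\Lambda$ be the sets of $\mathscr R$- and $\mathscr L$-classes of $P$ that meet $\widehat H_x$. Lemma 3, applied with $u,v\in\widehat H_x$ and $w\in H$, says that
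$$\theta:\widehat H_x\to I\times H\times\Lambda,\qquad y\mapsto(R_y,\bar y,L_y)\tag{2}$$
is a bijection.

Homomorphisms preserve $\mathscr H$, so $H_x\subseteq\widehat H_x$, and $H_x$ corresponds under $\theta$ to $\{R_x\}\times H\times\{L_x\}$. Thus $\phi$ maps $H_x$ bijectively onto $H$. In particular, if $H_x$ is a group, then so is $H$.

Suppose that $H$ is a group, and let $u,v\in\widehat H_x$. The element $uv$ lies in $uP\cap Pv$ and has image $\bar u\bar v\in H$. Lemma 3 therefore gives
$$\theta(uv)=(R_u,\bar u\bar v,L_v).$$
So $\theta$ is an isomorphism onto the rectangular group $I\times H\times\Lambda$. Hence $H_x$ is a group isomorphic to $H$, and the idempotents of $\widehat H_x$ correspond to the rectangular band $I\times\{1_H\}\times\Lambda$. ∎

*The two readings of (B) agree.* Let $Q$ be a regular subsemigroup of a semigroup $A$, and let $x,y,y'\in Q$ with $yy'y=y$. Then $x\in yA^1$ if and only if $x=yy'x$, if and only if $x\in yQ$. So $\mathscr R$, and likewise $\mathscr L$ and $\mathscr H$, restrict from $A$ to $Q$.

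Also, $\mathscr H$-related elements have the same left identities and the same right identities. By Lemma 1, $P$ consists of the elements of $T$ that have a left and a right identity. Similarly, $W$ consists of the elements of $S_{ji}^b$ that have $a$ as a left and right identity. So $P$ and $W$ are unions of $\mathscr H$-classes of the larger semigroups.

## 4. Ranks

Taking $x=b$ in (2) identifies $\phi^{-1}(G)$ with the rectangular group $I\times G\times\Lambda$, where $|I|=r$ and $|\Lambda|=l$.

**Proposition 4.** *Let $M$ be a submonoid of $W$ with group of units $K$, and suppose that $M\setminus K$ is an ideal of $M$. Then $N=\phi^{-1}(M)$ satisfies*
$$\operatorname{rank}N\ \ge\ \operatorname{rank}(M:K)+\max(r,l,\operatorname{rank}K),$$
*with equality if $P$ is MI-dominated.*

In [1, Proposition 3.12] it is also assumed that $M$ contains every idempotent of $W$ and that $K=M\cap G$.

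*Proof.* Put $U=\phi^{-1}(K)=I\times K\times\Lambda$. Consider two conditions on a set $X\subseteq N$:

- **(α)** $X\cap U$ projects onto $I$, onto $\Lambda$, and onto a generating set of $K$;
- **(β)** $K\cup\phi(X\setminus U)$ generates $M$.

*Every generating set of $N$ satisfies both conditions.* Since $N\setminus U$ is an ideal of $N$, the set $X\cap U$ generates $U$. This gives (α). Applying $\phi$ gives (β).

*If $P$ is MI-dominated, every set satisfying both conditions generates $N$.* The conditions imply that $\phi(X)$ generates $M$. Let $x\in N$. Applying MI-domination to $xx'$ and $x'x$, we find mid-identities $p,q$ with $x\in pP\cap Pq$.

We have $\bar p=\overline{bpb}=\overline{bb}=1$, and likewise $\bar q=1$, so $p,q\in U$. By (α), there are $y,z\in X\cap U$ with $y\mathrel{\mathscr R}p$ and $z\mathrel{\mathscr L}q$. Hence $x\in yP\cap Pz$. Choose a product $t$ of elements of $X$ with $\bar t=\bar y^{-1}\bar x\,\bar z^{-1}\in M$. Lemma 2 gives
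$$x=ytz .$$

*Counting.* The two conditions concern disjoint parts of $X$, so these parts can be minimised separately.

For (α), the least size is $m=\max(r,l,\operatorname{rank}K)$. Fewer elements clearly cannot suffice. Conversely, a set of size $m$ admits surjections onto $I$, onto a smallest generating set of $K$, and onto $\Lambda$. Together these give the required triples.

For (β), the least size is $\operatorname{rank}(M:K)$, because $\phi$ maps $N\setminus U$ onto $M\setminus K$. ∎

**Proof of (D).** Take $M=W$ in Proposition 4. ∎

**Proof of (E).** Take $M=\mathbb E(W)$, so that $N=\mathbb E(P)$ by (C). If a product $e_1\cdots e_k$ of idempotents of $W$ equals $1$, then
$$e_1=e_1(e_1\cdots e_k)=e_1\cdots e_k=1,$$
and by induction every factor is $1$. Hence $K=\{1\}$, the set $M\setminus\{1\}$ is an ideal of $M$, and every generating set of $M$ contains $1$. So $\operatorname{rank}(M:K)=\operatorname{rank}M-1$, and Proposition 4 gives the statement about rank.

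For the idempotent rank, restrict the count in Proposition 4 to sets $X$ of idempotents. By (1), every element of $U$ is idempotent, so the least size for (α) is still $\max(r,l)$. Again by (1), an element of $N\setminus U$ is idempotent exactly when its image is, so the least size for (β) is $\operatorname{idrank}M-1$. ∎

This completes the proof of the theorem.

## 5. Two further consequences

**The relations $\mathscr D$ and $\mathscr J$.** The description of the inflation in [1, Remark 2.15] also says that $\phi$ reflects $\mathscr D$ and the $\mathscr J$-order. Both facts are now immediate. If $\bar u\mathrel{\mathscr R}w\mathrel{\mathscr L}\bar v$, then $u\mathrel{\mathscr D}v$ by Lemma 3. If $\bar x=\bar s\,\bar y\,\bar t$, then $x=(xx's)\,y\,(tx'x)$ by Lemma 2.

**Generation without further hypotheses.** *A set $X\subseteq P$ generates $P$ if and only if $\phi(X)$ generates $W$ and $P=XPX$.* The conditions are necessary because $\phi$ is onto and $P=P^3$. Conversely, write $x=ysz$ with $y,z\in X$ and $s\in P$. By Lemma 2, $s$ may be replaced by any product of elements of $X$ with the same image.
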